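# The exact late-time Page curve of SU(2)-symmetric quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noncommuting conserved charges can keep simple initial states from ever becoming fully random. Wu and Rodriguez-Nieva found numerically that product states evolving with SU(2) symmetry saturate below the Page entropy, and they conjectured a formula for the deficit. We determine this deficit rigorously for random circuits on $L$ qubits and arbitrary initial states with total spin $O(\sqrt L)$. For unequal cuts it is a relative entropy of the limiting spin distribution, and its dependence on subsystem size disproves the conjectured formula. At the half cut there is a further term, given by a convex variational problem. We prove that isotropic states uniquely maximize the late-time entanglement among unmagnetized product states, at the half cut as well as away from it. Finally, we find the cost of removing the deficit. Preparation with $O(\sqrt L)$ two-qubit gates never gives the Page entropy, while any number growing faster than $\sqrt L$ suffices to reproduce every fixed moment of the Haar ensemble.

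## I. Introduction

Chaotic evolution erases most information about an initial state, but it preserves the statistics of conserved charges. Entanglement entropy (EE) detects this memory through finite departures from Page's value for Haar-random states [1]. These departures have been studied extensively within a fixed charge sector, for both U(1) [2,3] and SU(2) [4–6].

States prepared in experiments usually occupy many sectors. For a scalar charge, Altland, Huse and Micklitz [7] expressed the entropy of the *averaged* reduced state as a relative entropy of charge distributions. They evaluated it for Gaussian distributions and noted the extension to commuting charges. At the half cut the averaged state is no longer typical, and there they computed the correction for a sharp charge. Ghosh *et al.* [8] showed that a U(1) charge distribution matching that of the Haar ensemble gives Haar-like moments at late times.

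Wu and Rodriguez-Nieva [9] observed that a product state cannot match the Haar variances of all three spin components. For a subsystem fraction $f$, they conjectured that the late-time EE differs from the Page value by

$$
\delta S_A=\frac{f+\log(1-f)}2\sum_{\alpha=x,y,z}g(\sigma_\alpha/\sigma_{\rm Haar}).\tag{1}
$$

Here $\sigma_\alpha^2$ is the variance of $S_\alpha$, $\sigma_{\rm Haar}^2=L/4$, and $g$ is a numerically determined function independent of $f$. Their simulations indicated that isotropic product states are optimal. They also asked whether a simple preparation, for example a finite number of entangling gates, could restore Haar behavior.

In this work we settle these questions for their circuit model. The main step is to write the covariance of the late-time state as an integral over SU(2). Entanglement moments then become group integrals on trees, whose limit can be taken directly. The resulting self-consistent equation has the form known for matrices with independent entries and a variance profile [10], although the entries here are correlated.

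### A. Summary of key results

First, we obtain the late-time Page curve through order $L^0$ (Theorem 1). The initial state may be entangled, and its spin distribution may be non-Gaussian or singular. For unequal cuts, the result is a non-Abelian counterpart of the formula in Ref. [7], proved for typical individual states. At the half cut we find a further deficit and determine exactly when it vanishes.

Second, we specialize to unmagnetized product states. We replace Eq. (1) by the exact answer and prove that isotropy is optimal, with a quadratic penalty for anisotropy (Theorem 2).

Third, the unequal-cut formula bounds the subsystem-averaged EE under *any* SU(2)-symmetric evolution at *any* time (Corollary 3).

Fourth, we show that $\sqrt L$ is the threshold number of entangling gates for recovering Haar behavior (Theorem 4).

## II. Non-Abelian constraints on late-time entanglement

### A. Random states generated by SU(2)-symmetric circuits

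The Hilbert space of $L$ spins-1/2 is $\bigoplus_jV_j\otimes M_j$, where $V_j$ carries spin $j$ and

$$
d_j=\dim V_j=2j+1,\qquad D_j=\dim M_j=\frac{d_j}{L+1}\binom{L+1}{L/2-j}.
$$

For an initial state $\psi_0=\bigoplus_j\psi_j$, symmetric evolution conserves the matrices $\rho_j={\rm Tr}_{M_j}|\psi_j\rangle\langle\psi_j|$.

As in Ref. [9], we use a brickwork circuit of gates $e^{i\theta\vec S_i\cdot\vec S_{i+1}}$ with independent uniform angles. We send the depth to infinity before $L$. The law of one period has the identity and every single gate in its support. By the Kawada–Itô theorem [11], the circuit therefore converges in law to Haar measure on the compact group that the gates generate. This group contains $\prod_j{\rm SU}(M_j)$ [12].

Let $\Psi$ be the resulting random state. Its mean is

$$
\bar\rho=\mathbb E|\Psi\rangle\langle\Psi|=\bigoplus_j\rho_j\otimes\frac{\mathbb 1}{D_j}.
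$$

For a cut $L=L_A+L_B$, let $S_A=-{\rm Tr}\rho_A\log\rho_A$ and $\delta S_A=\mathbb ES_A-\langle S_A\rangle_{\rm Haar}$. For $L_A\le L_B$, Page's formula is $\langle S_A\rangle_{\rm Haar}=L_A\log2-2^{L_A-L_B-1}+o(1)$.

Set $\vec Z=2\vec S/\sqrt L$ and $|Z|^2=\sum_\alpha Z_\alpha^2$. We consider sequences of initial states satisfying

$$
\sup_L\langle|Z|^4\rangle<\infty,\qquad 
\langle e^{ik\cdot Z}\rangle\to\int e^{ik\cdot z}\mu(dz)\quad(k\in\mathbb R^3),\tag{2}
$$

for a probability measure $\mu$ on $\mathbb R^3$. The first condition implies the second along a subsequence (Appendix A). The maximally mixed state corresponds to the standard Gaussian measure $\gamma=N(0,I)$.

### B. The Page curve

Take independent vectors $z\sim\mu$ and $z'\sim\gamma$, and let $\pi$ be the joint law of

$$
x=\sqrt f\,z+\sqrt{1-f}\,z',\qquad y=\sqrt{1-f}\,z-\sqrt f\,z'.
$$

These represent the rescaled spins of $A$ and $B$. Let $a$ be the density of $x$ relative to $\gamma$, and define

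$$
\mathcal K_f(\mu)=\int a\log a\,d\gamma.
$$

For $f=1/2$ and $t>0$, also define

$$
\mathcal F_\mu(t)=\inf_{0<P\le1}\left\{2\int(P-1-\log P)\,d\gamma+\frac1t\int P(x)P(y)\,d\pi\right\}.\tag{3}
$$

The infimum is over measurable functions on $\mathbb R^3$. The functional is convex in $\log P$.

**Theorem 1.** *Assume Eq. (2), and let $L_A/L\to f\in(0,1/2]$.*

*(i) If $L_B-L_A\to\infty$, then $\delta S_A\to-\mathcal K_f(\mu)$.*

*(ii) If $L_A=L_B$, then*

$$
\delta S_A\to-\frac12-\int_0^\infty\left[\frac1{1+t}-\mathcal F_\mu(t)\right]dt
\;=:\;-\mathcal K_{1/2}(\mu)-\mathcal R(\mu).\tag{4}
$$

*Here $\mathcal R\ge0$, with equality exactly when $a(x)=a(y)$ holds $\pi$-almost surely.*

*In both cases $\mathbb E|S_A-\mathbb ES_A|\to0$, and $\delta S_A\to0$ if and only if $\mu=\gamma$.*

The proof is in Appendix A. From now on, all cuts are of type (i) or (ii).

As a check, a singlet has $\mu=\delta_0$. Then $\mathcal R=0$ and $\delta S_A\to\frac32[f+\log(1-f)]$, in agreement with Ref. [5].

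### C. Unentangled initial states

Consider a product state with unit Bloch vectors $n_i$ such that

$$
\sum_in_i=0,\qquad \frac1L\sum_in_in_i^{T}\to\epsilon .
$$

The eigenvalues $\epsilon_\alpha$ are nonnegative and sum to one. Each $k\cdot Z$ is a sum of independent variables of size $|k|/\sqrt L$, and $\langle|Z|^4\rangle\le3\sum_\alpha\langle Z_\alpha^4\rangle$. The central limit theorem gives Eq. (2) with $\mu=N(0,I-\epsilon)$. Thus $x\sim N(0,I-f\epsilon)$ and

$$
\mathcal K_f(\epsilon)=-\frac12\sum_\alpha\big[f\epsilon_\alpha+\log(1-f\epsilon_\alpha)\big].\tag{5}
$$

For unequal cuts, Eq. (1) therefore needs two corrections. First, the variances must be taken along the principal axes of $\epsilon$. For example, spins along $\pm(1,1,1)$ have equal variances in $x,y,z$ but the full U(1) deficit. Second, $g$ must depend on $f$:

$$
g_f(s)=\frac{f(1-s^2)+\log[1-f(1-s^2)]}{f+\log(1-f)} .
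$$

For an isotropic state, $3g_f(\sqrt{2/3})$ tends to $1/3$ as $f\to0$ and to $0.243\ldots$ as $f\uparrow1/2$. No single function $g$ gives both values.

At the half cut, $\log a(x)-\log a(y)=-\sum_\alpha\epsilon_\alpha z_\alpha z'_\alpha/(2-\epsilon_\alpha)$. Hence $\mathcal R>0$ unless $\epsilon$ has eigenvalues $(1,0,0)$. In that collinear case we recover the U(1) result [3].

Since $\mathcal R$ favors collinear states while $\mathcal K$ favors isotropic ones, optimality at the half cut does not follow from the convexity of Eq. (5).

**Theorem 2.** *Let $\beta={\rm tr}(\epsilon-I/3)^2$, and let $\Delta(\epsilon)=-\lim\delta S_A$. For cuts of type (i),*

$$
\Delta(\epsilon)\ge\Delta(I/3)+\frac{f^2\beta}4,\qquad 
\Delta(I/3)=-\frac{f+3\log(1-f/3)}2.
$$

*For the half cut,*

$$
\Delta(\epsilon)\ge\Delta(I/3)+\frac\beta{60},\qquad 0.0234<\Delta(I/3)<0.0385 .
$$

The first statement holds because each summand of $\mathcal K_f$ has second derivative at least $f^2/2$. The second is proved in Appendix B. The numerical estimate in Ref. [9] corresponds to about $0.032$ at the half cut, which lies inside this interval.

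### D. Bound for arbitrary symmetric dynamics

**Corollary 3.** *Assume Eq. (2), and let $U_L$ be any SU(2)-invariant unitaries. The EE of $U_L\psi_0$, averaged over all subsets of $L_A$ sites, is at most $L_A\log2-\mathcal K_f(\mu)+o(1)$.*

*Proof.* By Schur–Weyl duality, averaging $U_L|\psi_0\rangle\langle\psi_0|U_L^\dagger$ over permutations gives $\bar\rho$. Concavity bounds the averaged EE by $S(\bar\rho_A)$. Appendix A.4 shows that the spectral distribution of $2^{L_A}\bar\rho_A$ converges to the law of $a$ under $\gamma$. Fatou's lemma, applied to $\lambda\log\lambda$, gives the claim. ∎

This covers every symmetric Hamiltonian at every time. For unequal cuts, deep random circuits attain the bound.

## III. Restoring Haar statistics with entangled initial states

We now prepare $\psi_0$ by applying at most $n_L$ two-qubit gates to a product state. These gates need not respect the symmetry.

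**Theorem 4.**

*(a) If $n_L=O(\sqrt L)$, every such preparation has $\limsup\delta S_A<0$.*

*(b) If $n_L/\sqrt L\to\infty$, there is a nearest-neighbor preparation with $\delta S_A\to0$. For every fixed $k$, its late-time moment $\mathbb E(|\Psi\rangle\langle\Psi|)^{\otimes k}$ is within trace distance $o(1)$ of the Haar moment.*

*(c) One layer of at most $L/4$ disjoint gates achieves the conclusions of (b). Any single layer with $\delta S_A\to0$ contains at least $L/4-o(L)$ gates.*

The construction, given in Appendix C, adds cat-state blocks along three axes to an isotropic product state. Cat-state blocks were used in Ref. [7] to broaden a scalar charge distribution. Here they supply the missing third of the variance.

The moment statement in (b) is stronger than attaining the Page entropy. A product of the four Bell states in equal proportions has $\mu=\gamma$, so it reaches the Page entropy. Yet it remains an eigenstate of $\sigma_z^{\otimes L}$, and one measurement distinguishes it from a Haar state with constant advantage.

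## IV. Discussion

Through order $L^0$, late-time entanglement retains one piece of information about the initial state: the classical distribution $\mu$ of its rescaled total spin. Noncommutativity restricts which distributions are cheap to prepare. Product states have only two thirds of the Haar variance, and supplying the rest in Gaussian form takes more than order $\sqrt L$ gates.

Our results concern infinite depth and give no rate of convergence in $L$. Equation (4) determines the isotropic half-cut constant exactly, but we have only bracketed its numerical value. For Hamiltonians we prove the upper bound of Corollary 3. Whether a given chaotic Hamiltonian attains it remains open.

## Appendix A: Proof of Theorem 1

Let $N_A=2^{L_A}$, $N_B=2^{L_B}$ and $W=N_A\rho_A$. In this appendix ${\rm tr}$ is the normalized trace, so that $S_A=\log N_A-{\rm tr}\,W\log W$. Constants $C$ are independent of $L$.

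### 1. Classical limit of the total spin

Let $J:V_j\to L^2(S^2)$ be the coherent-state isometry, $(J\phi)(n)=\sqrt{d_j}\langle j,n|\phi\rangle$. It satisfies $J^\dagger n_\alpha J=S_\alpha/(j+1)$ [13]. With $z=2jn/\sqrt L$,

$$
\sum_\alpha(z_\alpha J-JZ_\alpha)^\dagger(z_\alpha J-JZ_\alpha)=\frac4L\big[j^2-2j^2+j(j+1)\big]=\frac{4j}L .
$$

Duhamel's formula then gives $\|e^{ik\cdot z}J-Je^{ik\cdot Z}\|\le2|k|\sqrt{j/L}$.

Let $\mu_L$ be the law of $z$ in the state $\bigoplus_jJ\rho_jJ^\dagger$. These measures have bounded fourth moments, so they are tight. Their characteristic functions differ from $\langle e^{ik\cdot Z}\rangle$ by $O(|k|L^{-1/4})$. This proves the subsequence claim after Eq. (2).

Under Eq. (2) it also gives $\mu_L\to\mu$. Hence, for continuous compactly supported $F$ and any $k_L\to k$,

$$
\sum_jF(2j/\sqrt L)\,{\rm Tr}[\rho_je^{-ik_L\cdot Z}]\to\int F(|z|)e^{-ik\cdot z}d\mu.\tag{A1}
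$$

### 2. Reduction to a Gaussian vector

For $j\le L/4$ and large $L$ we have $D_j>d_j$. The components of $\Psi$ in these sectors, viewed as $D_j\times d_j$ matrices, therefore have the law of $Y_j(\rho_j^T)^{1/2}$ with independent Haar isometries $Y_j$.

Realize $Y_j$ as the polar factor of a complex Gaussian matrix $G_j=Y_j|G_j|$ with entry variance $1/D_j$. The factor $|G_j|$ is independent of $Y_j$ and unitarily invariant. Its moments are scalar matrices, with $\mathbb E|G_j|^2=1$ and $\mathbb E|G_j|^4=1+d_j/D_j$. By Hölder's inequality,

$$
\kappa_j:=\mathbb E|G_j|\ge(1+d_j/D_j)^{-1/2},\qquad \mathbb E(|G_j|-1)^2\le d_j/D_j.\tag{A2}
$$

Choose a continuous cutoff $0\le\zeta\le1$ that equals one on $[0,K]$ and vanishes beyond $K+1$. Put $\zeta_j=\zeta(2j/\sqrt L)$. The Gaussian vector $\Phi=\bigoplus_j\sqrt{\zeta_j}\,G_j(\rho_j^T)^{1/2}$ satisfies

$$
\mathbb E\|\Psi-\Phi\|^2\le CK^{-4}+o(1).\tag{A3}
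$$

Let $u_j$ be the spin-$j$ representation. By Schur orthogonality, the covariance of $\Phi$ is

$$
\bar\rho^K=2^{-L}\int_{{\rm SU}(2)}h(g)\,g^{\otimes L}dg,\qquad 
h(g)=\sum_j\frac{2^Ld_j}{D_j}\zeta_j{\rm Tr}[\rho_ju_j(g)^\dagger].
$$

Stirling's formula gives

$$
\frac{2^Ld_j}{D_j}\sim\sqrt{\frac{\pi L^3}8}\,e^{2j^2/L}\quad(j=O(\sqrt L)),\qquad
\frac{2^Ld_j}{D_j}\le CL^{3/2}e^{Cj^2/L}\quad(j\le L/4).\tag{A4}
$$

In particular, $\|h\|_\infty\le C_KL^{3/2}$. Until we remove the cutoff, $W$ refers to $\Phi$, and $a$, $\pi$, $\mathcal F$ refer to the measure $\zeta\mu$.

### 3. Expansion in trees

Let $c$ be the full cycle in $S_n$, and let $\#$ count cycles. Wick's theorem gives

$$
\mathbb E\,{\rm tr}W^n=\sum_{\nu\in S_n}N_A^{\#(c\nu)+\#\nu-n-1}\Big(\frac{N_A}{N_B}\Big)^{n-\#\nu}I_\nu,\tag{A5}
$$

$$
I_\nu=\int\prod_{e=1}^nh(g_e)\,dg_e\prod_v\big(\tfrac12{\rm Tr}\,g_v\big)^{L_v}.
$$

The vertices $v$ are the cycles of $c\nu$, with $L_v=L_A$, and the cycles of $\nu$, with $L_v=L_B$. Edge $e$ joins the two cycles containing it, and $g_v$ is the ordered product of the $g_e$ around $v$.

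This graph is connected, so it has at most $n+1$ vertices. If it is not a tree, its contribution is $O(L^{3n/2}/N_A)\to0$. The remaining permutations are in bijection with rooted plane trees with $n$ edges, through noncrossing partitions and their Kreweras complements [14].

For a tree, use the $g_v$ at the nonroot vertices as integration variables. Solving for the $g_e$ from the leaves inward shows that this change preserves Haar measure. The integrand is invariant under each $g_e\to-g_e$, because $h(-g)=(-1)^Lh(g)$. We may therefore restrict each new variable to ${\rm Tr}\,g_v\ge0$ and double its measure.

Writing $g_v=e^{iq_v\cdot\vec\sigma/\sqrt L}$ with $|q_v|\le\pi\sqrt L/2$, we have

$$
2\,dg_v=\frac{{\rm sinc}^2(|q_v|/\sqrt L)}{\pi^2L^{3/2}}d^3q_v,\qquad 
\big(\tfrac12{\rm Tr}\,g_v\big)^{L_v}\le e^{-L_v|q_v|^2/2L}.
$$

Thus every tree obeys

$$
|I_\nu|\le(CL^{-3/2}\|h\|_\infty)^n.\tag{A6}
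$$

At fixed $q$, we have $g_e=e^{i(k_e+o(1))\cdot\vec\sigma/\sqrt L}$, where $q_v=\sum_{e\ni v}k_e$. This linear change of variables has unit Jacobian. Dominated convergence, with Eqs. (A1) and (A4), yields

$$
I_\nu\to\int\prod_e\frac{\hat w(k_e)\,d^3k_e}{(2\pi)^3}\prod_v\exp\Big(-\frac{f_v}2\Big|\sum_{e\ni v}k_e\Big|^2\Big).\tag{A7}
$$

Here $f_v=\lim L_v/L$, $w(dz)=(2\pi)^{3/2}e^{|z|^2/2}\zeta(|z|)\mu(dz)$, and $\hat w(k)=\int e^{-ik\cdot z}w(dz)$.

Suppose first that $w$ has a smooth density. Fourier inversion turns Eq. (A7) into an average over independent standard Gaussians at the vertices, with a factor $w(\sqrt fx+\sqrt{1-f}y)$ on each edge. Integrating out a $B$ vertex applies the operator

$$
(\eta P)(x)=(1-f)^{-3/2}\int e^{(|z|^2-|y|^2)/2}P(y)\,\zeta(|z|)\mu(dz),\qquad y=\frac{z-\sqrt fx}{\sqrt{1-f}} .
$$

Equivalently, $\eta P=a\,\mathbb E_\pi[P(y)|x]$. In particular, $a=\eta1$ is bounded. For $f=1/2$, the same operator serves at $A$ vertices.

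The evaluation by nested applications of $\eta$ extends to every $w$ by mollification. Indeed, both it and Eq. (A7) are weakly continuous on measures supported in a fixed ball.

### 4. The limiting spectrum

If $N_A/N_B\to0$, only $\nu={\rm id}$ survives in Eq. (A5). Its graph is a star, so $\mathbb E\,{\rm tr}W^n\to\int a^nd\gamma$. The limiting spectral measure $m$ is the law of $a$ under $\gamma$.

If $N_A=N_B$, every tree contributes. Removing the first edge at the root gives

$$
\mathbb E\,{\rm tr}W^n\to\int Q_n\,d\gamma,\qquad Q_0=1,\quad Q_n=\sum_{i+l=n-1}Q_i\,\eta Q_l .
$$

Since $Q_n\le(4\|a\|_\infty)^n$, these moments determine a compactly supported measure $m$. For large $t$, the series $P_t=\sum_n(-t)^{-n}Q_n$ satisfies

$$
P_t=\frac t{t+\eta P_t},\qquad\int P_t\,d\gamma=\int\frac t{t+\lambda}\,dm.\tag{A8}
$$

To extend this to all $t>0$, iterate the first equation starting from $P=1$. Every iterate has the form

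$$
P_t(x)=\int\frac t{t+\lambda}\,m_x(d\lambda)\tag{A9}
$$

with probability measures $m_x$ on $[0,\infty)$. This is because $t+\eta P_t$ is a complete Bernstein function, whose reciprocal is a Stieltjes function [15].

The iteration is a contraction for $t>\|a\|_\infty$, so by Vitali's theorem it converges for every $t>0$. The bound $P_t\ge t/(t+a)$ preserves the unit mass in Eq. (A9). Equation (A8) then holds for all $t>0$ by analyticity. This construction of $P_t$ uses only the boundedness of $a$.

The first equation in (A8) is the stationarity condition for Eq. (3). By convexity in $\log P$, the function $P_t$ is a minimizer. Consequently

$$
\mathcal F'(t)=-\frac1{t^2}\int P_t(x)P_t(y)\,d\pi=-\frac1t\int(1-P_t)\,d\gamma .
$$

Integrating from infinity gives

$$
\mathcal F(t)=\int\log(1+\lambda/t)\,dm.\tag{A10}
$$

We now remove the cutoff. The function $s\mapsto\log(1+s^2/t)$ is $t^{-1/2}$-Lipschitz. By Mirsky's singular-value inequality, so is ${\rm tr}\log(1+W/t)$ as a function of the state vector. The Gaussian Poincaré inequality bounds its variance under $\Phi$ by $\|\bar\rho^K\|/t\to0$.

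Replacing $\zeta\mu$ by $\mu$ changes both $\mathcal F(t)$ and $\int\log(1+a/t)d\gamma$ by at most $CK^{-4}/t$. By Eq. (A3), ${\rm tr}\log(1+W/t)$ for the true state $\Psi$ therefore converges in $L^1$. Its limit is $\int\log(1+a/t)d\gamma$ in case (i) and $\mathcal F_\mu(t)$ in case (ii).

The spectral measures have mean one, and these transforms determine their limit. They thus converge weakly in probability to a measure $m$. In case (i) it is the law of $a$, and in case (ii) it satisfies Eq. (A10), now without a cutoff.

For Corollary 3, note that $I_{\rm id}={\rm tr}(N_A\bar\rho_A^K)^n$ and $\|\bar\rho-\bar\rho^K\|_1\le CK^{-4}$. So the spectrum of $N_A\bar\rho_A$ converges to the law of $a$ for either type of cut.

### 5. From the spectrum to the entropy

It remains to control the large eigenvalues of $W$. Split $\Psi$ into shells, with $j\le\sqrt L$ for $n=0$ and $2^{n-1}\sqrt L<j\le2^n\sqrt L$ for $n\ge1$. Their weights obey $b_n\le C16^{-n}$. Let $W_n$ correspond to the normalized $n$th shell. We claim that

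$$
\mathbb E\,{\rm tr}W_n^2\le e^{C4^n}.
$$

If $2^n\sqrt L>L/4$, this follows from ${\rm tr}W_n^2\le N_A$. Otherwise, the shell is the conditional expectation, given the $Y_j$, of the Gaussian vector with components $\kappa_j^{-1}G_j(\rho_j^T/b_n)^{1/2}$. Purity is the fourth power of a Schatten norm, so Jensen's inequality bounds it by the Gaussian purity. Both terms of Eq. (A5) for the second moment are trees. Equations (A2), (A4) and (A6) then prove the claim.

With $c_n=2^{-n-1}$, the Cauchy–Schwarz inequality gives $W\le\sum_nc_n(b_nW_n/c_n^2)$. The function $\Theta(\lambda)=\lambda\log(1+\lambda/\Omega)$ is increasing and convex. Trace monotonicity, trace convexity and concavity of the logarithm give

$$
\mathbb E\,{\rm tr}\,\Theta(W)\le\sum_n\frac{b_n}{c_n}\log\Big(1+\frac{b_n\,\mathbb E\,{\rm tr}W_n^2}{c_n^2\Omega}\Big)
\le C\sum_n8^{-n}\log\Big(1+\frac{Ce^{C4^n}}\Omega\Big).
$$

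The last expression is independent of $L$ and vanishes as $\Omega\to\infty$. For $\lambda\ge\Omega^2$ we have $\lambda\log\lambda\le2\Theta(\lambda)$. Hence $m$ has mean one, and

$$
{\rm tr}\,W\log W\to\int\lambda\log\lambda\,dm\quad\text{in }L^1 .
$$

This proves part (i) and the concentration statement. Equation (4) follows from Eq. (A10) and the identity

$$
\lambda\log\lambda=\lambda+\int_0^\infty\Big[\frac\lambda{1+t}-\log\Big(1+\frac\lambda t\Big)\Big]dt.\tag{A11}
$$

Fubini's theorem applies because the absolute integral is at most $\lambda+\lambda|\log\lambda|$, as one sees by adding and subtracting $\lambda/(\lambda+t)$.

### 6. The additional half-cut term

Put $\omega_s(P)=2(P-1-\log P)+P^2/s$. Its minimum $\omega_s^*$ occurs at the positive root $p(s)$ of $p^2=s(1-p)$.

The case $\mu=\gamma$ gives $\omega_s^*=\int\log(1+\lambda/s)\,dm_{\rm MP}$. Here $m_{\rm MP}$ is the Marchenko–Pastur law, which has $\int\lambda\log\lambda\,dm_{\rm MP}=1/2$. Apply Eq. (A11) to the product $a(x)\lambda$, with independent $x\sim\gamma$ and $\lambda\sim m_{\rm MP}$, and compare with Eq. (4). This gives

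$$
\mathcal R=\int_0^\infty\Big[\int\omega^*_{t/a}\,d\gamma-\mathcal F_\mu(t)\Big]dt .
$$

Both marginals of $\pi$ equal $a\gamma$. Completing the square in Eq. (3) therefore yields

$$
\mathcal R=\int_0^\infty\!dt\,\sup_P\Big\{\frac1{2t}\int[P(x)-P(y)]^2d\pi-\int\big[\omega_{t/a}(P)-\omega^*_{t/a}\big]d\gamma\Big\}.\tag{A12}
$$

The choice $P=p(t/a)$ shows that $\mathcal R\ge0$. Since $p$ is strictly increasing, it also shows that $\mathcal R>0$ unless $a(x)=a(y)$ almost surely. In that case $p(t/a)$ solves the stationarity equation, so it is a minimizer and $\mathcal R=0$.

Finally, $\mathcal K_f=0$ means that $x\sim\gamma$. Taking characteristic functions shows that this is equivalent to $\mu=\gamma$, and then $\mathcal R=0$ as well. ∎

## Appendix B: Optimality of isotropic states at the half cut

We transport the isotropic optimizer of Eq. (A12) to a general $\epsilon$. We then show that $\mathcal R$ falls by less than $\mathcal K_{1/2}$ rises.

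Diagonalize $\epsilon$ and set $\xi=(I-\epsilon/2)^{-1/2}x$ and $\xi'=-(I-\epsilon/2)^{-1/2}y$. Under $\pi$ these are standard Gaussians, with coordinate correlations $\varrho_\alpha=\epsilon_\alpha/(2-\epsilon_\alpha)$. Moreover, $a\propto e^{-\xi^T\epsilon\xi/4}$.

Let $T_\epsilon P=\mathbb E[P(\xi')|\xi]$. This operator multiplies the Hermite polynomial of multi-index $\mathbf n$ by $\prod_\alpha\varrho_\alpha^{n_\alpha}$. For even $P$ we have $\eta P=aT_\epsilon P$.

Write $t=e^\tau$. For trial functions $P(\tau,\xi)$ that are even in $\xi$, Eq. (A12) gives $\mathcal R(\epsilon)\ge\mathcal E_\epsilon(P)-\mathcal C_\epsilon(P)$, where

$$
\mathcal E_\epsilon(P)=\int d\tau\,\langle P,(1-T_\epsilon)P\rangle,\qquad
\mathcal C_\epsilon(P)=\int d\tau\,\mathbb E_\xi\big[s(\omega_s(P)-\omega_s^*)\big]_{s=e^\tau/a}.
$$

Inner products refer to the standard Gaussian law of $\xi$. For $\epsilon=I/3$, equality holds at the radial solution $P^0$ of Eq. (A8). Set $E_*=\mathcal E_{I/3}(P^0)$.

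### 1. The isotropic solution

We first show that

$$
\mathcal R(I/3)\le E_*<0.015.\tag{B1}
$$

Put $r=|\xi|^2/2$ and $T=T_{I/3}$, so that $a=a_0e^{-r/6}$ and $\varrho=1/5$. With $\Lambda(\ell)=(1+e^{-\ell})^{-1}$, Eq. (A8) reads

$$
P^0=\Lambda(\ell),\qquad\ell=\tau-\log a-\log TP^0 .
$$

Given $r$, the variable $r'=|\xi'|^2/2$ has a scaled noncentral chi-square law. Explicitly, it is distributed as $\frac{24}{25}{\rm Gamma}(\frac32+N)$, where $N$ is Poisson with mean $r/24$. With $X$ an independent unit exponential variable, it follows that

$$
\partial_rTP=\tfrac1{24}\mathbb E\big[P(r'+\tfrac{24}{25}X)-P(r')\big].
$$

If $0\le\partial_r\log P\le1/6$, this gives

$$
0\le\partial_r\log TP\le\tfrac1{24}\big(\tfrac{25}{21}-1\big)=\tfrac1{126}.
$$

The iteration of Appendix A.4 therefore preserves these bounds on $\log P$. Its limit satisfies

$$
\tfrac16-\tfrac1{126}\le\partial_r\ell\le\tfrac16,\qquad
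0\le\log\frac{TP^0}{P^0}\Big|_{r=0}\le\tfrac32\log\tfrac{25}{21}<0.27 .
$$

At $r=0$, we thus have $0\le\tau-\log a_0-\ell-\log\Lambda(\ell)<0.27$. The function $\ell+\log\Lambda(\ell)$ has slope between one and two. Consequently, at any $r$, the set of $\tau$ with $|\ell(\tau,r)|\le b$ has measure at most $4b+r/63+0.27$.

The function $\Lambda'^2$ decreases with $|\ell|$, has maximum $1/16$, and has integral $1/6$. Integrating over its level sets gives

$$
\int\Lambda'(\ell)^2d\tau\le\frac13+\frac{0.27+r/63}{16}\le0.351+\frac r{1000}.
$$

For even functions, the Hermite expansion gives $\langle P,(1-T)P\rangle\le\frac12\mathbb E|\nabla P|^2$. Here $\frac12|\nabla P^0|^2\le r\Lambda'(\ell)^2/36$. Using $\mathbb Er=3/2$ and $\mathbb Er^2=15/4$, we obtain

$$
E_*\le\frac{0.5265+0.00375}{36}<0.015 .
$$

Since $\mathcal C\ge0$, Eq. (B1) follows. Together with $\mathcal K_{1/2}(I/3)=\frac32\log\frac65-\frac14=0.02348\ldots$, it gives the interval in Theorem 2.

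### 2. Comparison with an anisotropic state

Assume first that $\beta<1/3$. Let $\theta(\xi)=\xi^T(\epsilon-I/3)\xi/4$. As functions of $\xi$, the two densities satisfy $a_{I/3}/a_\epsilon=e^{\tau_1+\theta}$ for a constant $\tau_1$. Take

$$
P(\tau,\xi)=P^0(\tau+\tau_1+\theta(\xi),\xi).
$$

Shifting $\tau$ at each $\xi$ gives $\mathcal C_\epsilon(P)=\mathcal C_{I/3}(P^0)\le E_*$. Hence

$$
\mathcal R(\epsilon)-\mathcal R(I/3)\ge\mathcal E_\epsilon(P)-E_* .\tag{B2}
$$

The constant $\tau_1$ does not affect $\mathcal E_\epsilon$, so we drop it. Let $\Pi$ denote the average over rotations of $\xi$.

*Change of the kernel.* The function $P$ is even in each coordinate. In Hermite degree $2n\ge2$, the radial subspace is spanned by one unit vector $e_n=\sum_{|\mathbf n|=n}c_{\mathbf n}H_{2\mathbf n}$, where the $H$ are orthonormal. Writing $P_{2n}$ for the degree-$2n$ part of $P$, Cauchy–Schwarz gives

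$$
|\langle e_n,P\rangle|^2\le\Big(\sum_{\mathbf n}\frac{c_{\mathbf n}^2}{1-\prod_\alpha\varrho_\alpha^{2n_\alpha}}\Big)\langle P_{2n},(1-T_\epsilon)P_{2n}\rangle .
$$

Now use $\prod_\alpha\varrho_\alpha^{2n_\alpha}\le\sum_\alpha(n_\alpha/n)\varrho_\alpha^{2n}$, the convexity of $1/(1-s)$, and the permutation symmetry of $c_{\mathbf n}^2$. The bracket is then at most $\frac13\sum_\alpha\Gamma_n(\epsilon_\alpha)$, where

$$
\Gamma_n(s)=\sum_{k\ge0}\Big(\frac s{2-s}\Big)^{2nk}.
$$

Every term in this series is convex, and $\Gamma_n$ is a subseries of $\Gamma_1=\frac14[(1-s)^{-1}+3-s]$. The Jensen gap of $\Gamma_n$ is therefore at most that of $\Gamma_1$:

$$
\frac13\sum_\alpha\Gamma_n(\epsilon_\alpha)-\Gamma_n(\tfrac13)\le\frac3{16}\sum_\alpha\frac{(\epsilon_\alpha-1/3)^2}{1-\epsilon_\alpha}\le\beta .
$$

The last step uses $1-\epsilon_\alpha\ge2/3-\sqrt{2\beta/3}>3/16$. Since $\Gamma_n(1/3)=(1-5^{-2n})^{-1}\ge1$, summing over $n$ gives

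$$
\mathcal E_\epsilon(P)\ge(1-\beta)\,\mathcal E_{I/3}(\Pi P).\tag{B3}
$$

*Change of the trial function.* Spherical averaging gives $\Pi\theta=0$ and $\Pi\theta^2=\beta|\xi|^4/120$. By Eq. (A9), $P^0$ is a mixture of translates of $\Lambda(\tau)$. Therefore

$$
\|\partial_\tau^2P^0\|_{L^2(d\tau)}\le\|\Lambda''\|_2=30^{-1/2}.
$$

Taylor's formula with integral remainder and $\mathbb E|\xi|^8=945$ now give

$$
\|\Pi P-P^0\|_{L^2(d\tau\,d\gamma)}\le\frac\beta{240}\sqrt{\frac{945}{30}}<\frac\beta{40}.
$$

The seminorm $\mathcal E_{I/3}^{1/2}$ is bounded by this $L^2$ norm. Hence $\mathcal E_{I/3}(\Pi P)\ge E_*-\beta\sqrt{E_*}/20$. Combining this with Eqs. (B1)–(B3),

$$
\mathcal R(\epsilon)-\mathcal R(I/3)\ge-\beta\big(E_*+\sqrt{E_*}/20\big)\ge-0.022\beta .
$$

If instead $\beta\ge1/3$, then $\mathcal R(\epsilon)\ge0$ and Eq. (B1) give the lower bound $-0.045\beta$. In both cases $\mathcal K_{1/2}$ rises by at least $\beta/16$. Since $1/16-0.045>1/60$, Theorem 2 follows. ∎

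## Appendix C: Preparation of initial states

### 1. Lower bounds

Every site of $\bar\rho$ has Bloch vector $\langle\vec Z\rangle/\sqrt L$. Concavity, subadditivity and Pinsker's inequality give

$$
\mathbb ES_A\le L_A\log2-\frac{L_A}{2L}|\langle\vec Z\rangle|^2 .
$$

Suppose $\limsup\delta S_A\ge0$. Along a subsequence realizing it, $\langle\vec Z\rangle$ is then bounded. In the settings of (a) and (c), each $Z_\alpha$ is a sum of independent, uniformly bounded variables with bounded total variance. Thus Eq. (2) holds along a further subsequence, and Theorem 1 forces $\mu=\gamma$.

In (a), the gates touch $O(\sqrt L)$ spins, whose contribution to $\vec Z$ is bounded in norm. The other spins form a product state whose covariance has trace at most two. Along some direction, their contribution is therefore asymptotically Gaussian with variance at most $2/3$. Adding a bounded variable cannot produce standard Gaussian tails. This contradiction proves (a).

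For one layer of $n$ gates, a free spin contributes $2/L$ to $\sum_\alpha{\rm Var}Z_\alpha$, and a pair contributes at most $8/L$. The total is at most $2+4n/L$. Since $\mu=\gamma$ requires it to tend to three, $n\ge L/4-o(L)$.

### 2. Construction

Choose an integer $b$ with $2\le b=o(\sqrt L)$, and let $N=\lfloor L/3b^2\rfloor$. Prepare $N$ copies of $(|0\rangle^{\otimes b}+|1\rangle^{\otimes b})/\sqrt2$. Also prepare $N$ copies of each of its two images under the rotation $x\to y\to z\to x$.

At least $L/2$ spins remain. Arrange them in groups of six along $\pm x,\pm y,\pm z$, and leave at most five in arbitrary product states.

This takes $3N(b-1)\le L/b$ nearest-neighbor gates. For (b), choose $b=\max(2,\lceil L/n_L\rceil)$. For (c), choose $b=2$, which gives one layer of at most $L/4$ gates.

In a cat block, $2\vec S$ has mean zero and a diagonal covariance of trace $b^2+2b$. The covariance of $\vec Z$ is therefore

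$$
\frac{N(b^2+2b)+\frac23(L-3Nb)}L\,I+o(1)\to I .
$$

The blocks are independent and contribute $O(b/\sqrt L)$ each. Hence Eq. (2) holds with $\mu=\gamma$, and $\delta S_A\to0$.

### 3. Trace distance from the Haar ensemble

Let $\chi(g)=\langle\psi_0|g^{\otimes L}|\psi_0\rangle$ and $\chi_0(g)=(\frac12{\rm Tr}\,g)^L$. For $g=e^{i\vartheta n\cdot\vec\sigma}$, each group of six spins contributes to $|\chi|$ the factor

$$
\prod_\alpha\big[1-(1-n_\alpha^2)\sin^2\vartheta\big]\le e^{-2\sin^2\vartheta}.
$$

Thus $|\chi|$ and $|\chi_0|$ are at most $e^{-L\sin^2\vartheta/C}$. They have the same scaling limit near $\pm\mathbb 1$. Dominated convergence gives $\int|\chi-\chi_0|^2dg=o(L^{-3/2})$.

Put $\rho_j^0=2^{-L}D_j\mathbb 1$. By the Plancherel formula, this integral equals $\sum_jd_j^{-1}\|\rho_j-\rho_j^0\|_2^2$. Hence, at fixed $K$,

$$
\sum_{j\le K\sqrt L}\|\rho_j-\rho_j^0\|_1\le\Big(\sum_{j\le K\sqrt L}d_j^2\Big)^{1/2}\|\chi-\chi_0\|_2\to0 .
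$$

The remaining sectors have weight $O(K^{-4})$, so $\|\bar\rho-2^{-L}\mathbb 1\|_1\to0$.

Write $\Phi=(\bar\rho^K)^{1/2}G$, where $G$ is a standard complex Gaussian vector. The Powers–Størmer inequality [16] gives

$$
\mathbb E\|\Phi-2^{-L/2}G\|^2=\|(\bar\rho^K)^{1/2}-2^{-L/2}\mathbb 1\|_2^2\le\|\bar\rho^K-2^{-L}\mathbb 1\|_1 .
$$

The vector $\Psi_{\rm H}=G/\|G\|$ is Haar distributed, and $2^{-L/2}\|G\|\to1$ in $L^2$. Using Eq. (A3) and letting $K\to\infty$ slowly, we obtain a coupling with $\mathbb E\|\Psi-\Psi_{\rm H}\|\to0$. The trace distance between the $k$th moments is at most $\sqrt k\,\mathbb E\|\Psi-\Psi_{\rm H}\|$, which completes the proof. ∎
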